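\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbf K}
\newcommand{\FF}{\mathbf F}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\Rmin}{\R_{\min}}
\newcommand{\Rinf}{\R_{\min,\infty}}
\newcommand{\IM}{\mathcal{IM}_G}
\newcommand{\IMbar}{\overline{\mathcal{IM}}_G}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Ad}{\operatorname{Ad}}
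\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Tropical Toeplitz elements in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the unipotent centraliser of a principal nilpotent element for a
semisimple group $G$. For $G=SL_{n+1}$ this is the group of unipotent Toeplitz
matrices. Rietsch showed that in this case the totally positive part of $X$
tropicalises to the set of min-ideal fillings, and conjectured that the same
holds in every Lie type. We prove the conjecture and extend it to the whole
totally nonnegative part of $X$, which includes the strata attached to all
partial flag varieties. We also identify the tropicalisation with a centraliser
in Lusztig's tropical monoid. We show that corner minors parametrise the totally
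nonnegative part of $X$ over generalised Puiseux series, and that Lusztig's
weight map parametrises its tropicalisation, with an inverse given by a closed
formula. The proofs rest on the Toda equations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split, simply connected, semisimple group with Chevalley generators
$e_i,f_i$ ($i\in I$), maximal unipotent subgroup $U_+$ and positive roots $R_+$.
Put $e=\sum_i e_i$ and
\[
X=\operatorname{UToep}_G=\{u\in U_+\mid \Ad(u)e=e\}.
\]
For $G=SL_{n+1}$ the elements of $X$ are the unipotent upper-triangular Toeplitz
matrices. The minors in the top right corner of such a matrix generalise to the
functions $\Delta_i=\Delta_{\omega_i,w_0\omega_i}$, and we write
$\Delta=(\Delta_i)_{i\in I}$. Intersecting $X$ with Lusztig's totally
nonnegative monoid $U_+(\R_{\ge0})$ gives a set $X(\R_{\ge0})$ with the
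following parametrisation.

\begin{theorem}[Rietsch \cite{R03} in type $A$, Lam and Rietsch \cite{LR}]
\label{t:real}
The map $\Delta:X(\R_{\ge0})\to\R_{\ge0}^I$ is a homeomorphism.
\end{theorem}

The coordinate faces of the orthant correspond to the strata of $X$ which, in
Peterson's theory, describe the quantum cohomology rings of the Langlands dual
partial flag varieties. The open stratum $X(\R_{>0})$ belongs to the full flag
variety.

Now replace $\R_{>0}$ by the semifield $\KK_{>0}$ of generalised Puiseux series
with positive leading coefficient. A reduced word for $w_0$ provides coordinates
on $U_+(\KK_{>0})$ indexed by $R_+$. The valuations $(M_\alpha)$ of these
coordinates define a point of Lusztig's tropical space $U_+(\Rmin)$, whose
\emph{Lusztig weight} is $\LL(M)=\sum_\alpha M_\alpha\alpha^\vee\in\mathfrak h_\R$.
Let $X(\Rmin)\subset U_+(\Rmin)$ be the image of $X(\KK_{>0})$. The set of
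\emph{min-ideal fillings} is
\begin{equation}\label{e:IM}
\IM=\{M\in\R^{R_+}\mid M_{\alpha+\beta}=\min(M_\alpha,M_\beta)
\text{ whenever }\alpha,\beta,\alpha+\beta\in R_+\}.
\end{equation}
Building on work of Judd \cite{Judd} and L\"udenbach \cite{Lud1}, Rietsch proved
the following.

\begin{theorem}[{\cite[Theorems 1 and 2]{R25}}]\label{t:typeA}
Let $G=SL_{n+1}$. Then $\Delta:X(\KK_{>0})\to\KK_{>0}^I$ is a homeomorphism,
$X(\Rmin)=\IM$, and $\LL:X(\Rmin)\to\mathfrak h_\R$ is a bijection.
\end{theorem}

She conjectured that $X(\Rmin)=\IM$ for every $G$ \cite[Conjecture 1]{R25}, and
expected the other two assertions to generalise once this was known. We prove all
three assertions for every $G$. We prove them on all strata, and we invert the
tropical parametrisation explicitly.

\subsection{} The first result is the parametrisation over $\KK$. The
non-leading coefficients of elements of $\KK_{>0}$ are complex, so it does not
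follow from Theorem~\ref{t:real} just by a change of real closed field.

\begin{mainthm}\label{t:K}
For every $G$ the map $\Delta:X(\KK_{\ge0})\to\KK_{\ge0}^I$ is a homeomorphism
in the $t$-adic topology. It takes $X(\KK_{>0})$ onto $\KK_{>0}^I$.
\end{mainthm}

\subsection{} Taking valuations of coordinates gives a homomorphism
$u\mapsto[u]$ from $U_+(\KK_{\ge0})$ onto Lusztig's tropical monoid
$U_+(\Rinf)$, where $\Rinf=\R\cup\{\infty\}$. This monoid is generated by
elements $\xi_i(a)$ with $i\in I$ and $a\in\R$, and we put $\xi_i(\infty)=1$.
Its top cell is $U_+(\Rmin)$. Let $E(b)\in U_+(\Rmin)$ be the point all of whose
coordinates equal $b$. Let $\IMbar$ be defined as in \eqref{e:IM}, but with
entries in $\Rinf$.

\begin{mainthm}\label{t:trop}
For every $G$ and every $\mu\in U_+(\Rinf)$ the following are equivalent.
\begin{enumerate}
\item $\mu=[u]$ for some $u\in X(\KK_{\ge0})$.
\item $\mu$ commutes with $E(b)$ for all $b\in\R$.
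\item There is an $M\in\IMbar$ such that
$\mu=\xi_{i_1}(M_{\beta_1})\cdots\xi_{i_N}(M_{\beta_N})$ for every reduced word
$(i_1,\dots,i_N)$ of $w_0$, where $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$.
\end{enumerate}
In particular $X(\Rmin)=\IM$. Moreover, \textup{(2)} and \textup{(3)} hold for
$\mu=[u]$ whenever $u\in X(\RR_{\ge0})$, for any valued semifield $\RR_{>0}$.
\end{mainthm}

Since $E(b)=[\exp(t^be)]$, the theorem says that the tropicalisation of the
centraliser of $\exp(se)$ is the centraliser of its tropicalisation. Over an
arbitrary valued semifield the implication $(3)\Rightarrow(1)$ can fail, see
Remark~\ref{r:Q}.

\subsection{} For $M\in\IMbar$ set
$L_i(M)=\sum_{\alpha\in R_+}\ip{\omega_i,\alpha^\vee}M_\alpha$, where
$0\cdot\infty=0$. For $M\in\IM$ these are the coordinates of $\LL(M)$ in the
basis of simple coroots. For $i\in H\subseteq I$ let $\omega_i^H$ be the linear
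combination of the $\alpha_j$, $j\in H$, such that
$\ip{\omega_i^H,\alpha_j^\vee}=\delta_{ij}$ for all $j\in H$. Let $2\rho^\vee$
be the sum of the positive coroots, and let $\supp\alpha\subseteq I$ index the
simple roots occurring in $\alpha$.

\begin{mainthm}\label{t:param}
The map $L=(L_i)_{i\in I}:\IMbar\to\Rinf^I$ is a bijection. If
$u\in X(\KK_{\ge0})$ tropicalises to $M$, then $\Val\Delta_i(u)=L_i(M)$. The
inverse of $L$ is as follows. Given $(L_i)_i$, put $J=\{j\mid L_j=\infty\}$ and
$\lambda=\sum_{j\notin J}L_j\alpha_j^\vee$. Then
$M_\alpha=\min_{i\in\supp\alpha}m_i$, where $m_i=\infty$ for $i\in J$ and
\begin{equation}\label{e:inverse}
m_i=\max_{J\cup\{i\}\subseteq H\subseteq I}\
\frac{\ip{\omega_i^H,\lambda}}{\ip{\omega_i^H,2\rho^\vee}}
\qquad\text{for } i\notin J .
\end{equation}
\end{mainthm}

As a consequence, the same formula inverts the real parametrisation on
$X(\R_{>0})$ up to a bounded factor.

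\begin{mainthm}\label{t:estimate}
There is a constant $C$, depending only on $G$, with the following property. Let
$u\in X(\R_{>0})$ have coordinates $(z_\alpha)_{\alpha\in R_+}$ for some reduced
word of $w_0$, and let $M\in\IM$ be given by $L_i(M)=-\log\Delta_i(u)$. Then
$|\log z_\alpha+M_\alpha|\le C$ for all $\alpha\in R_+$.
\end{mainthm}

\subsection{} The proof of Theorem~\ref{t:typeA} in \cite{R25} uses a quiver
that is special to type $A$, together with the positive critical point of the
mirror superpotential \cite{JR}. See \cite{R25b} for a survey. The closest
earlier result on the other strata is due to L\"udenbach \cite{Lud2}, who
described tropical critical points for partial flag varieties of type $A$ by
ideal fillings. In general type, the earlier results we know of concern real
points \cite{LR,AGZ}.

We use neither a superpotential nor quantum cohomology. Instead we follow an
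element $u$ along the flow $\exp(se)u$. The polynomials $\Delta_i(\exp(se)u)$
solve the Toda equations, a connection which goes back to Kostant
\cite{Ko79,Ko96}. In Section~\ref{s:K} a convexity property of these equations
gives Theorem~\ref{t:K}, and with it a new proof of Theorem~\ref{t:real}.
Convexity arguments of this kind are familiar from Nahm's equations \cite{Do}.
The iterated integrals used in that section come from the path model of Biane,
Bougerol and O'Connell \cite{BBO}, which O'Connell related to the Toda lattice
\cite{OC}. Formula \eqref{e:inverse} is proved in Section~\ref{s:fill}. In
Section~\ref{s:trop} we tropicalise the Toda equations to find the weights
$\LL(E(b)\mu)$. This step is modelled on the computation of vanishing orders of
tau functions by Flaschka and Haine \cite{FH}. We then show that these weights
determine every coordinate of $\mu$.

\section{Notation and setup}\label{s:setup}

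\subsection{Semifields}
As in \cite{R25}, a \emph{valued semifield} is a multiplicative subgroup
$\RR_{>0}$ of the units of a nonzero commutative $\Q$-algebra $\RR$ which is
closed under addition, together with a map $\Val:\RR_{>0}\to\R$ taking sums to
minima and products to sums. We always assume that $\Val$ is surjective. We put
$\RR_{\ge0}=\RR_{>0}\cup\{0\}$ and $\Val(0)=\infty$. Note that $\RR_{>0}$
contains $\Q_{>0}$, on which $\Val$ vanishes.

The field $\KK$ consists of the series $\sum_{a\in\R}c_at^a$ with $c_a\in\C$
having only finitely many nonzero terms below any given exponent. The valuation
is the lowest exponent, and $\KK_{>0}$ is the set of series with leading
coefficient in $\R_{>0}$. We put $t^\infty=0$. The field $\KK$ is algebraically
closed \cite{Ma}. Hence the subfield $\FF$ of series with real coefficients is
real closed, and $\KK=\FF[\sqrt{-1}]$. The order topology of $\FF$ is its
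$t$-adic topology. We use the Tarski--Seidenberg transfer principle
\cite[Chapter 5]{BCR}: a first-order sentence about ordered fields with real
parameters holds in $\R$ if and only if it holds in $\FF$.

\subsection{Total positivity and minors}
Write $a_{ij}=\ip{\alpha_j,\alpha_i^\vee}$, $x_i(z)=\exp(ze_i)$,
$y_i(z)=\exp(zf_i)$ and $\bar s_i=x_i(-1)y_i(1)x_i(-1)$. The representatives
$\bar w$ of elements $w$ of the Weyl group $W$ are defined through reduced words.
Let $T$ be the maximal torus and $B_\pm=TU_\pm$. For $J\subseteq I$ let $w_J$ be
the longest element of the parabolic subgroup $W_J$, let $R_J$ be the set of
positive roots supported in $J$, and let
$2\rho_J^\vee=\sum_{\alpha\in R_J}\alpha^\vee$. Put $N=|R_+|$ and
$N_i=\ip{\omega_i,2\rho^\vee}$, which is the height of $\omega_i-w_0\omega_i$.

By \cite{Ko59}, $X=\exp(\mathfrak g^e)$ is an affine space of dimension $|I|$.
In \cite{R25} the principal nilpotent is taken in $\mathfrak g^*$. The Killing
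form turns it into $\sum c_ie_i$ with $c_i\in\Q_{>0}$, so the two definitions
differ by a rescaling of the pinning, which affects neither positivity nor
valuations. Since $U_+$ depends only on the root system, the case of a reductive
group is also covered.

We write $a\cdot g$ for the conjugate of $g\in G$ by $\rho^\vee(a)$, an element
of the adjoint torus. Thus $a\cdot x_i(z)=x_i(az)$ and $a\cdot y_i(z)=y_i(z/a)$.
This action preserves $X$ and is linear, with positive weights, on
$\mathfrak g^e$.

Each fundamental representation has a highest weight vector $v_{\omega_i}$ and a
symmetric bilinear form for which $e_j$ is adjoint to $f_j$ and
$(v_{\omega_i},v_{\omega_i})=1$. Put $v_{w\omega_i}=\bar wv_{\omega_i}$. The
generalised minors are $\Delta_{\gamma,\delta}(g)=(v_\gamma,gv_\delta)$ for
$\gamma,\delta\in W\omega_i$. For a word $\ii=(i_1,\dots,i_\ell)$ put
$x_\ii(z)=x_{i_1}(z_1)\cdots x_{i_\ell}(z_\ell)$, $w_{(k)}=s_{i_1}\cdots s_{i_k}$
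and $\beta_k=w_{(k-1)}\alpha_{i_k}$. We have
\begin{equation}\label{e:sum}
z_1+\dots+z_\ell=\sum_{i\in I}\Delta_{\omega_i,s_i\omega_i}(x_\ii(z)).
\end{equation}
We use the following published facts.
\begin{enumerate}
\item[(P1)] If $\ii$ is a reduced word for $w$, then $x_\ii$ is an open
embedding of $\mathbb G_m^\ell$ in $U_+\cap B_-wB_-$, defined over $\Q$. The
transition maps between these charts are subtraction-free. The monoid
$U_+(\RR_{\ge0})$ generated by the $x_i(z)$, $z\in\RR_{>0}$, is the disjoint
union of the cells $U^w(\RR_{>0})=x_\ii(\RR_{>0}^\ell)$. See \cite[\S2]{Lu94},
\cite[Theorem 3.1]{BZ97} and \cite[Proposition 4.5]{BZ01}. We write
$U_+(\RR_{>0})=U^{w_0}(\RR_{>0})$.
\item[(P2)] $\exp(e)\in U_+(\R_{>0})$ \cite[Proposition 5.9]{Lu94}. Its
coordinates are rational by (P1).
\item[(P3)] For any word $\ii$, every generalised minor of $x_\ii(z)$ is a
polynomial in $z$ with nonnegative integer coefficients
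\cite[Theorem 5.8]{BZ01}.
\item[(P4)] On $G$ we have the identity \cite[Theorem 1.17]{FZ}
\[
\Delta_{s_i\omega_i,w_0\omega_i}\,\Delta_{\omega_i,w_0s_i\omega_i}
-\Delta_i\,\Delta_{s_i\omega_i,w_0s_i\omega_i}
=\prod_{j\ne i}\Delta_j^{-a_{ji}}.
\]
\item[(P5)] (Chamber Ansatz, \cite[Theorem 1.4]{BZ97}, in the form of
\cite[Theorem 7.1]{MR} with $B_+$ and $B_-$ exchanged.) Let $u\in U_+(\C)$ have
all $\Delta_i(u)\ne0$, so that $u\bar w_0\in yB_+$ for a unique $y\in U_-$. Let
$\ii$ be a reduced word for $w_0$ and put
$Y_{j,k}=\Delta_{-\omega_j,-w_{(k)}\omega_j}(y)$. If all $Y_{j,k}$ are nonzero,
then $u=x_\ii(z)$ with
\[
z_k=Y_{i_k,k-1}^{-1}\,Y_{i_k,k}^{-1}\prod_{j\ne i_k}Y_{j,k}^{-a_{j,i_k}}.
\]
(The identity $u=x_\ii(z)$ holds on the dense image of the chart, and hence
wherever $z$ is defined.)
\end{enumerate}
The sets $X(\RR_{\ge0})$ and $X(\RR_{>0})$ are the intersections of $X(\RR)$
with $U_+(\RR_{\ge0})$ and $U_+(\RR_{>0})$. The next two lemmas are standard.

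\begin{lemma}\label{l:bruhat}
Let $u=x_\ii(z)$, where $\ii$ is a reduced word for $w$ and the $z_k$ are
invertible. Then
\[
\Delta_{\omega_i,w^{-1}\omega_i}(u)=\prod_kz_k^{\ip{\omega_i,\beta_k^\vee}},
\]
and $uv_{w_0\omega_i}$ is a nonzero multiple of $v_{ww_0\omega_i}$ plus vectors
of lower weight. In particular, all $\Delta_i(u)$ are nonzero if and only if
$w=w_0$.
\end{lemma}

\begin{proof}
We have $x_i(z)=y_i(1/z)\alpha_i^\vee(z)\bar s_i^{-1}y_i(1/z)$. As $\ii$ is
reduced, it follows that
$u\in U_-\prod_k\beta_k^\vee(z_k)\,\bigl(\overline{w^{-1}}\bigr)^{-1}U_-$. The
assertions can be read off from this.
\end{proof}

\begin{lemma}[Toda equations]\label{l:toda}
For $u\in U_+$ the polynomials $\tau_i(r,s)=\Delta_i(\exp(re)\,u\exp(se))$
satisfy
\begin{equation}\label{e:toda2}
\partial_r\tau_i\,\partial_s\tau_i-\tau_i\,\partial_r\partial_s\tau_i
=\prod_{j\ne i}\tau_j^{-a_{ji}}.
\end{equation}
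The leading term of $\tau_i(r,0)$ is $\Delta_i(\exp e)\,r^{N_i}$, and
$\Delta_i(\exp e)\in\Q_{>0}$.
\end{lemma}

\begin{proof}
Since $(\sum_jf_j)v_{\omega_i}=v_{s_i\omega_i}$ and
$ev_{w_0\omega_i}=v_{w_0s_i\omega_i}$, equation \eqref{e:toda2} is (P4)
evaluated at $\exp(re)\,u\exp(se)$. The top power of $r$ in $\tau_i(r,0)$ comes
from the lowest weight component of $uv_{w_0\omega_i}$, which is
$v_{w_0\omega_i}$. Its coefficient is positive by (P2) and Lemma~\ref{l:bruhat}.
\end{proof}

\subsection{The tropical monoid}
For $u\in U^w(\RR_{>0})$ let $[u]$ record $w$ and the valuations $Z_k=\Val z_k$
of the coordinates of $u$. By (P1), the $Z_k$ for one reduced word determine
those for every other. Together with $x_i(z)x_i(z')=x_i(z+z')$, this shows that
$[uu']$ is determined by $[u]$ and $[u']$, by rules which do not depend on $\RR$.
The classes $[u]$ form Lusztig's monoid \cite{Lu94,Lu19}
\[
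U_+(\Rinf)=\bigsqcup_{w\in W}U^w(\Rmin).
\]
It is generated by the elements $\xi_i(a)=[x_i(z)]$, where $\Val z=a$, and
$\xi_i(a)\xi_i(a')=\xi_i(\min(a,a'))$. On each cell we define
$\LL=\sum_kZ_k\beta_k^\vee$. By Lemma~\ref{l:bruhat} this is independent of the
reduced word, and
\begin{equation}\label{e:weight}
\Val\Delta_i(u)=\ip{\omega_i,\LL([u])}\qquad\text{for }u\in U_+(\RR_{>0}).
\end{equation}

The transition maps commute with $u\mapsto a\cdot u$, so their tropicalisations
commute with adding a constant to all coordinates. They also fix the origin.
Hence there is a point $E_w(b)\in U^w(\Rmin)$ whose coordinates equal $b$ in
every chart. We write $E_J=E_{w_J}$ and $E=E_{w_0}$. By (P2),
\begin{equation}\label{e:E}
[\exp(se)]=E(\Val s)\qquad\text{for }s\in\RR_{>0}.
\end{equation}

\begin{lemma}\label{l:mono}
Let $\mu\in U^{w_J}(\Rmin)$ and let $\nu$ be a product of generators $\xi_i(a)$
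with $i\in J$. Then $\nu\mu$ and $\mu\nu$ lie in $U^{w_J}(\Rmin)$, and the
following hold.
\begin{enumerate}
\item If $\LL(\nu\mu)=\LL(\mu)$ then $\nu\mu=\mu$. If $\LL(\mu\nu)=\LL(\mu)$
then $\mu\nu=\mu$.
\item If $\LL(\mu)-\LL(\nu\mu)$ lies in the span of
$\{\alpha_i^\vee\mid i\in H\}$, then $\nu\mu=\nu'\mu$ for a product $\nu'$ of
generators with indices in $H$.
\item $\xi_i(a)E_J(b)=E_J(b)=E_J(b)\xi_i(a)$ for $i\in J$ and $a\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a reduced word for $w_J$ beginning with $i$. Left multiplication by
$\xi_i(a)$ replaces $Z_1$ by $\min(a,Z_1)$ and changes nothing else. So it either
fixes $\mu$ or lowers $\LL(\mu)$ by a positive multiple of $\alpha_i^\vee$. Using
a word ending in $i$, we see that right multiplication either fixes $\mu$ or
lowers $\LL(\mu)$ by a positive multiple of a positive coroot. This description
gives (3). For (1) and (2), apply the factors of $\nu$ one at a time and delete
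those which act trivially.
\end{proof}

\section{Parametrisation theorem for $X(\KK_{\ge0})$}\label{s:K}

We prove a parametrisation theorem on a complex region containing $X(\R_{\ge0})$
and then transfer it to $\KK$. For $\ep>0$ let
$\Sigma_\ep=\{z\in\C: |\Im z|\le\ep\Re z\}$. This is a closed convex cone whose
nonzero elements have $|\arg z|\le\ep$. For $u\in X(\C)$ put
$\tau_i(s)=\tau_i^u(s)=\Delta_i(\exp(se)u)$. Since $u$ commutes with $\exp(se)$,
equation \eqref{e:toda2} becomes
\begin{equation}\label{e:toda}
(\tau_i')^2-\tau_i\tau_i''=\prod_{j\ne i}\tau_j^{-a_{ji}}.
\end{equation}

\begin{defn}
Let $D$ be the set of $u\in X(\C)$ such that
$\tau_i^u(s)\in\Sigma_{1/4}\setminus\{0\}$ for all $i\in I$ and all real $s>0$.
For $u\in D$ and $s>0$ we set, using principal logarithms,
\[
\psi^u(s)=\sum_i\log\tau_i(s)\,\alpha_i^\vee\in\mathfrak h,\qquad
q_i(s)=\exp\bigl(-\alpha_i(\psi^u(s))\bigr)=\prod_j\tau_j(s)^{-a_{ji}}.
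\]
\end{defn}

In a Cartan matrix of finite type $\sum_j|a_{ji}|\le5$. With \eqref{e:toda} this
gives
\begin{equation}\label{e:psi}
(\psi^u)''=-\sum_iq_i\,\alpha_i^\vee,\qquad
|\Im\alpha_i(\psi^u)|\le\tfrac54<\tfrac\pi2 .
\end{equation}
Extend a $W$-invariant inner product on $\mathfrak h_\R$ to a Hermitian one on
$\mathfrak h$, with norm $\|\cdot\|$.

\begin{lemma}\label{l:contract}
For $u,\tilde u\in D$ the function $\|\psi^u(s)-\psi^{\tilde u}(s)\|$ is weakly
decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $\phi=\psi^u-\psi^{\tilde u}$, $p_i=\alpha_i(\psi^u)$,
$\tilde p_i=\alpha_i(\psi^{\tilde u})$ and $\kappa_i=\frac12\|\alpha_i^\vee\|^2$.
By \eqref{e:psi},
\begin{align*}
\Re(\phi'',\phi)
&=\sum_i\kappa_i\Re\Bigl[\bigl(\exp(-\tilde p_i)-\exp(-p_i)\bigr)\,
\overline{(p_i-\tilde p_i)}\Bigr]\\
&=\sum_i\kappa_i\,|p_i-\tilde p_i|^2\int_0^1
\Re\exp\bigl(-\theta p_i-(1-\theta)\tilde p_i\bigr)\,d\theta\ \ge\ 0 .
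\end{align*}
So $\|\phi\|^2$ is convex. It tends to $0$ as $s\to\infty$, because $\tau_i^u$
and $\tau_i^{\tilde u}$ have the same leading term. Hence it is weakly
decreasing.
\end{proof}

\begin{lemma}\label{l:integral}
Let $u\in D$ and $s>0$, and define $y(s)\in U_-$ by
$\exp(se)u\bar w_0\in y(s)B_+$. In every finite-dimensional representation,
\[
y(s)=\sum_{k\ge0}\ \sum_{j_1,\dots,j_k\in I}
\Bigl(\int_{s<r_1<\dots<r_k}q_{j_1}(r_1)\cdots q_{j_k}(r_k)\,dr\Bigr)
f_{j_k}\cdots f_{j_1}.
\]
If all $\Delta_i(u)$ are nonzero, this also holds for $s=0$.
\end{lemma}

\begin{proof}
Write $\exp(se)u\bar w_0=yhx$ with $x\in U_+$ and
$h=\prod_j\alpha_j^\vee(\tau_j(s))$. Differentiating shows that $y^{-1}y'$ is
the $\mathfrak u_-$-component of $\Ad(y^{-1})e$. As $\exp(se)u$ fixes $e$,
\[
\Ad(y^{-1})e=\Ad(hx\bar w_0^{-1})e=-\Ad(hx)\sum_jf_j .
\]
Therefore $y'=-y\sum_jq_jf_j$.

As $s\to\infty$ we have
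$s^{-1}\cdot(\exp(se)u)=\exp(e)(s^{-1}\cdot u)\to\exp(e)$. So
$s^{-1}\cdot y(s)$ converges in $U_-$, and hence $y(s)\to1$. Also
$q_j(s)=O(s^{-2})$, since $\sum_ia_{ij}N_i=2$. Thus
$y(s)=1+\int_s^\infty y(r)\sum_jq_j(r)f_j\,dr$. Iterating gives the formula,
which is a finite sum by nilpotence.
\end{proof}

\begin{lemma}\label{l:proper}
The set $D$ is closed in $X(\C)$, and $\Delta:D\to\C^I$ is injective and proper.
In particular, it is a homeomorphism onto a closed subset of $\C^I$.
\end{lemma}

\begin{proof}
\emph{Injectivity.} Let $u\in D$ and $J=\{i\mid\Delta_i(u)=0\}$. Let
$c_is^{k_i}$ be the lowest term of $\tau_i$, so that
$c_i\in\Sigma_{1/4}\setminus\{0\}$. For $i\notin J$ we have $k_i=0$ and
$c_i=\Delta_i(u)$. For $i\in J$ we have $k_i>0$, and the lowest term on the left
of \eqref{e:toda} is $k_ic_i^2s^{2k_i-2}$. Hence
\[
\sum_ja_{ji}k_j=2,\qquad\sum_ja_{ji}\log c_j=-\log k_i\qquad(i\in J).
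\]
No multiple of $2\pi\sqrt{-1}$ occurs in the second equation, since the
imaginary part of its left side has absolute value at most $5/4$. The Cartan
matrix of $J$ is invertible, so $\Delta(u)$ determines all $k_i$ and $c_i$.

Consequently, if $\tilde u\in D$ and $\Delta(\tilde u)=\Delta(u)$, then
$\psi^u-\psi^{\tilde u}\to0$ as $s\to0$. Lemma~\ref{l:contract} gives
$\psi^u=\psi^{\tilde u}$, and Lemma~\ref{l:integral} gives
$\exp(se)u\bar w_0B_+=\exp(se)\tilde u\bar w_0B_+$. Thus $u=\tilde u$.

\emph{Closedness.} For $u\in D$ we have $(\log|\tau_i|)''=-\Re q_i<0$ and
$\log|\tau_i(s)|\to\infty$ as $s\to\infty$. So $|\tau_i|$ is increasing on
$(0,\infty)$. For $u$ in the closure of $D$, the polynomial $\tau_i$ therefore
takes values in $\Sigma_{1/4}$ on $(0,\infty)$ and has weakly increasing
absolute value there. It is not the zero polynomial, so it has no zero in
$(0,\infty)$.

\emph{Properness.} For $a>0$ we have
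$\tau_i^{a\cdot u}(s)=a^{N_i}\tau_i^u(s/a)$. So $D$ is stable under this action,
and the function $\max_i|\Delta_i|^{1/N_i}$ is homogeneous of degree one. By
injectivity its only zero in $D$ is the identity. It is therefore bounded away
from $0$ on the compact intersection of $D$ with the unit sphere of
$X(\C)\cong\mathfrak g^e$. By homogeneity, the preimage in $D$ of a bounded
subset of $\C^I$ is bounded.
\end{proof}

\begin{prop}\label{p:sector}
Fix a reduced word $\ii$ for $w_0$. There are constants $\ep_0,C>0$ such that
the following hold for all $0<\ep\le\ep_0$.
\begin{enumerate}
\item $X(\C)\cap x_\ii(\Sigma_\ep^N)\subseteq D$.
\item Every $\delta\in\Sigma_\ep^I$ equals $\Delta(u)$ for some
$u\in D\cap x_\ii(\Sigma_{C\ep}^N)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (P2), (P3) and Lemma~\ref{l:toda}, $\Delta_i(\exp(se)x_\ii(z))$ is a
polynomial in $s$ and $z$ with nonnegative coefficients in which $s^{N_i}$
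occurs. This proves (1).

For (2), let $\Omega$ be the connected open set of $\delta\in\C^I$ with
$\Re\delta_i>0$ and $\|\sum_i(\arg\delta_i)\alpha_i^\vee\|<\eta$. Here $\eta>0$
is chosen so that $\|\sum_i\theta_i\alpha_i^\vee\|<\eta$ forces
$|\theta_i|<1/10$ for all $i$. We first show that $\Omega\subseteq\Delta(D)$.

Suppose that $u\in D$ and $\Delta(u)\in\Omega$. Lemma~\ref{l:contract}, applied
to $u$ and its complex conjugate, gives
\begin{equation}\label{e:arg}
\|\Im\psi^u(s)\|\le\Bigl\|\sum_i(\arg\Delta_i(u))\,\alpha_i^\vee\Bigr\|
\qquad(s\ge0).
\end{equation}
So the continuous functions $\tau_i(s)/(1+s)^{N_i}$ on $[0,\infty]$ take values
in the interior of $\Sigma_{1/4}$. They depend continuously on $u$ in the
supremum norm, so $D$ contains a neighbourhood of $u$ in $X(\C)\cong\C^{|I|}$.
By injectivity and invariance of domain, $\Delta(D)\cap\Omega$ is open. It is
closed in $\Omega$ by Lemma~\ref{l:proper}, and it contains $\Delta(\exp e)$.
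Hence it equals $\Omega$.

Next let $\delta\in(\Sigma_\ep\setminus\{0\})^I$. For small $\ep$ we have
$\delta\in\Omega$, so $\delta=\Delta(u)$ with $u\in D$. By \eqref{e:arg},
$\arg q_j(s)=O(\ep)$ for all $s\ge0$, with a constant depending only on $G$.
Lemma~\ref{l:integral} writes each minor $\Delta_{-\omega_j,-w\omega_j}(y(0))$
as a combination of iterated integrals of bounded length, with coefficients
$(v_{-w\omega_j},e_{j_1}\cdots e_{j_k}v_{-\omega_j})$. These coefficients are
nonnegative by (P3). They are not all zero, because the lowest weight vector
$v_{-\omega_j}$ generates its representation under the $e_i$. For small $\ep$
each of these minors is therefore nonzero with argument $O(\ep)$. Now (P5) gives
$u=x_\ii(z)$ with $z\in\Sigma_{C\ep}^N$ for a fixed $C$.

Finally, any $\delta\in\Sigma_\ep^I$ is the limit of a sequence in
$(\Sigma_\ep\setminus\{0\})^I$. The corresponding elements $x_\ii(z^{(p)})\in D$
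are bounded by Lemma~\ref{l:proper}. By \eqref{e:sum} the sums
$\sum_kz_k^{(p)}$ are bounded. As all the summands lie in $\Sigma_{C\ep}$, the
$z^{(p)}$ are bounded. Passing to a convergent subsequence proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:K}]
In real and imaginary parts the set $D$ is semialgebraic. The assertion that
$\Delta|_D$ is a homeomorphism onto its image is a first-order sentence. So is
Proposition~\ref{p:sector}, once the real constants $\ep_0$ and $C$ are fixed.
Both therefore remain true with $(\R,\C)$ replaced by $(\FF,\KK)$. Write
$D(\FF)$ and $\Sigma_\ep(\FF)$ for the sets defined by the same formulas over
$\FF$.

The set $\KK_{\ge0}$ is the increasing union of the cones $\Sigma_\ep(\FF)$ over
all positive $\ep\in\FF$ with $\Val\ep>0$. Also
$U_+(\KK_{\ge0})=x_\ii(\KK_{\ge0}^N)$, since $\ii$ has a reduced subword for
every $w\in W$. Part (1) of the proposition now gives
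$X(\KK_{\ge0})\subseteq D(\FF)$, so $\Delta$ maps $X(\KK_{\ge0})$
homeomorphically onto its image. This image lies in $\KK_{\ge0}^I$ by (P3), and
contains $\KK_{\ge0}^I$ by part (2). The last assertion of the theorem follows
from Lemma~\ref{l:bruhat}.
\end{proof}

\begin{remark}
Theorem~\ref{t:real} has not been used. It follows from Lemma~\ref{l:proper}
and Proposition~\ref{p:sector} by letting $\ep\to0$.
\end{remark}

\section{Min-ideal fillings and their weights}\label{s:fill}

Every non-simple positive root is the sum of a positive root and a simple root.
So the elements of $\IMbar$ are exactly the families
\[
M_\alpha=\min_{i\in\supp\alpha}m_i,\qquad(m_i)_{i\in I}\in\Rinf^I .
\]
For finite entries the next lemma is observed in \cite[\S1.2]{R25}. We include a
direct proof.

\begin{lemma}\label{l:invariant}
For $M\in\IMbar$ the product
$\xi(M)=\xi_{i_1}(M_{\beta_1})\cdots\xi_{i_N}(M_{\beta_N})$ is independent of
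the reduced word $\ii$ for $w_0$, and it determines $M$.
\end{lemma}

\begin{proof}
A braid move reverses a consecutive segment of the sequence
$\beta_1,\dots,\beta_N$. Each inner root of the segment is a positive combination
of the two outer ones, so its entry is the minimum of the two outer entries. By
symmetry it suffices to prove that
\[
\xi_i(b)\,\xi_j(a)\,\xi_i(a)\cdots=\xi_j(a)\,\xi_i(a)\cdots\xi_{k}(b)
\qquad\text{for }b\ge a .
\]
Here the two sides run through the two reduced words of $w_{\{i,j\}}$, the letter
$k$ ends the second word, and all other entries are $a$.

For $b=\infty$ the two sides are the same expression. For finite $b$ we may
subtract $a$ from all entries and assume $a=0$. By \eqref{e:sum}, the minimum of
the coordinates of a point does not depend on the chart. So the coordinates of
the left side in the second chart are nonnegative. Its weight is
$b\alpha_i^\vee$. Hence the coordinate attached to $\alpha_i$, which is the last
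one, equals $b$, and the others vanish.

Let $J=\{i\mid m_i=\infty\}$ and take $\ii$ to begin with a reduced word for
$w_J$. Then $\xi(M)$ lies in the cell of $w_Jw_0$, and its coordinates are the
finite entries of $M$. So it determines $M$.
\end{proof}

For $M\in\IMbar$ and $b\in\R$ define
\[
\Lambda_M(b)=\sum_{\alpha\in R_+}\min(b,M_\alpha)\,\alpha^\vee,\qquad
J(b)=\{i\in I\mid m_i>b\}.
\]
Then $\Lambda_M$ is the unique continuous piecewise-linear function with
\begin{equation}\label{e:path}
\Lambda_M(b)=2b\rho^\vee\ \text{ for }b\ll0,\qquad
\Lambda_M'(b)=2\rho^\vee_{J(b)}\ \text{ for all but finitely many }b.
\end{equation}

\begin{prop}\label{p:inverse}
Every $M\in\IMbar$ is recovered from $L(M)$ by the formulas of
Theorem~\ref{t:param}. In particular, $L$ is injective.
\end{prop}

\begin{proof}
Clearly $L_j(M)=\infty$ if and only if $m_j=\infty$. The number
$\ip{\alpha_j,2\rho_H^\vee}$ equals $2$ for $j\in H$ and is at most $0$
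otherwise. So \eqref{e:path} gives
\begin{equation}\label{e:obstacle}
\ip{\alpha_j,\Lambda_M(b)}\le2b,\qquad\text{with equality if }b\le m_j .
\end{equation}
Let $i\notin J$ and $H\supseteq J\cup\{i\}$. An inverse Cartan matrix has
nonnegative entries, so $\omega_i^H$ is a nonnegative combination of the
$\alpha_j$ with $j\in H$. Hence $\ip{\omega_i^H,2\rho^\vee}>0$, and
$\ip{\omega_i^H,\alpha_j^\vee}\le0$ for all $j\ne i$.

Take $b$ larger than all finite $m_j$. Then $\Lambda_M(b)-\lambda$ is a
combination of the $\alpha_j^\vee$ with $j\in J$. Moreover
$\Lambda_M(b)-\Lambda_M(m_i)$ is a nonnegative combination of the
$\alpha_j^\vee$ with $m_j>m_i$. Using \eqref{e:obstacle} in the last step, we get
\[
\ip{\omega_i^H,\lambda}=\ip{\omega_i^H,\Lambda_M(b)}
\le\ip{\omega_i^H,\Lambda_M(m_i)}\le m_i\,\ip{\omega_i^H,2\rho^\vee}.
\]
For $H=\{j\mid m_j\ge m_i\}$ both inequalities are equalities. This proves
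\eqref{e:inverse}.
\end{proof}

\begin{example}
In type $G_2$ with $\alpha_1$ short we have
$2\rho^\vee=6\alpha_1^\vee+10\alpha_2^\vee$. The filling of weight
$L_1\alpha_1^\vee+L_2\alpha_2^\vee$ has
\[
m_1=\max\bigl(\tfrac16L_1,\ L_1-\tfrac12L_2\bigr),\qquad
m_2=\max\bigl(\tfrac1{10}L_2,\ L_2-\tfrac32L_1\bigr),
\]
and its four remaining entries equal $\min(m_1,m_2)$.
\end{example}

\section{The tropicalisation of $X$ and its parametrisation}\label{s:trop}

\subsection{The tropical Toda flow}
We prove the implication $(2)\Rightarrow(3)$ of Theorem~\ref{t:trop} in two
steps. The first computes the weights along the path $b\mapsto E(b)\mu$, which
lies in the top cell.

\begin{prop}\label{p:troptoda}
Suppose that $\mu\in U_+(\Rinf)$ commutes with every $E(b)$. Then there is an
$M\in\IMbar$ such that $\LL(E(b)\mu)=\Lambda_M(b)$ for all $b\in\R$.
\end{prop}

\begin{proof}
Write $\Lambda(b)=\LL(E(b)\mu)=\sum_i\Lambda_i(b)\alpha_i^\vee$. Choose any
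$u\in U_+(\KK_{\ge0})$ with $[u]=\mu$, and let
$\tau_i(r,s)=\sum_{k,l}c^i_{kl}r^ks^l$ be as in Lemma~\ref{l:toda}. By (P2) and
(P3), all $c^i_{kl}$ lie in $\KK_{\ge0}$. By the hypothesis and
Lemma~\ref{l:mono}(3) we have $E(b)\mu E(b)=E(b)\mu=\mu E(b)$. So
\eqref{e:weight} and \eqref{e:E} give
\begin{equation}\label{e:three}
\Lambda_i(b)=\min_{k,l}\bigl(\Val c^i_{kl}+(k+l)b\bigr)
=\min_k\bigl(\Val c^i_{k0}+kb\bigr)=\min_l\bigl(\Val c^i_{0l}+lb\bigr).
\end{equation}
Thus $\Lambda_i$ is concave, weakly increasing and piecewise linear with
finitely many pieces. By Lemma~\ref{l:toda} it equals $N_ib$ for $b\ll0$. Define
$m_i\in\Rinf$ by requiring that $\Lambda_i$ has positive slope for $b<m_i$ and is
constant for $b>m_i$. Let $M$ be the corresponding filling.

Let $b$ be a point at which $\Lambda$ is differentiable. For every $j$ we have
\[
\tau_j(t^br,t^bs)=t^{\Lambda_j(b)}
\bigl(P_j(r,s)+\text{terms of positive order in }t\bigr),
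\]
where $P_j\in\R[r,s]$ is nonzero and has nonnegative coefficients. Let
$i\in J(b)$, and put $P=P_i$ and $d=\Lambda_i'(b)>0$. Every term attaining a
minimum in \eqref{e:three} at $b$ has slope $d$. So $P$ is homogeneous of degree
$d$ and contains both $r^d$ and $s^d$.

We claim that $\partial_rP\,\partial_sP-P\,\partial_r\partial_sP\ne0$. Otherwise
$\partial_r\partial_s\log P=0$ on the positive quadrant. This gives the
polynomial identity $P(r,s)P(r',s')=P(r,s')P(r',s)$. Setting $r'=s'=0$ yields
$P(r,0)P(0,s)=0$, a contradiction.

By the claim, the left side of \eqref{e:toda2}, evaluated at $(t^br,t^bs)$, has
order exactly $2\Lambda_i(b)-2b$ in $t$. The right side has order
$-\sum_{j\ne i}a_{ji}\Lambda_j(b)$. Therefore
\[
\ip{\alpha_i,\Lambda(b)}=2b\qquad\text{for all }i\in J(b).
\]
Differentiating gives $\ip{\alpha_i,\Lambda'(b)}=2$ for $i\in J(b)$. As
$\Lambda'(b)$ is a combination of the $\alpha_i^\vee$ with $i\in J(b)$, it
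follows that $\Lambda'(b)=2\rho^\vee_{J(b)}$. By \eqref{e:path},
$\Lambda=\Lambda_M$.
\end{proof}

\subsection{From weights to coordinates}
The second step shows that these weights determine $\mu$.

\begin{prop}\label{p:rigid}
Let $\mu\in U_+(\Rinf)$ and $M\in\IMbar$ satisfy $\LL(E(b)\mu)=\Lambda_M(b)$ for
all $b\in\R$. Then $\mu=\xi(M)$.
\end{prop}

\begin{proof}
Put $\mu_b=E(b)\mu$. Order $I$ so that the $m_i$ weakly decrease. Choose a
reduced word for $w_0$ which, for every initial subset $H$ of $I$, begins with a
reduced word for $w_H$. The roots attached to that initial segment form $R_H$.
Write $Z_\alpha$, $\alpha\in R_+$, for the coordinates in this chart. Left
multiplication by a generator with index in $H$ changes only the $Z_\alpha$ with
$\alpha\in R_H$.

Let $b\le c$. Then $\mu_b=E(b)\mu_c$ by Lemma~\ref{l:mono}(3), and
$\Lambda_M(c)-\Lambda_M(b)$ is a combination of the $\alpha_i^\vee$ with
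$i\in J(b)$. By Lemma~\ref{l:mono}(2), $\mu_b$ is obtained from $\mu_c$ by left
multiplication with generators whose indices lie in the initial subset $J(b)$.
Hence
\begin{equation}\label{e:frozen}
Z_\alpha(\mu_b)=Z_\alpha(\mu_c)\qquad\text{whenever }M_\alpha\le b\le c .
\end{equation}

\smallskip\noindent\emph{Claim 1.} $Z_\alpha(\mu_c)=\min(c,M_\alpha)$ for all
$c\in\R$ and $\alpha\in R_+$.

We use induction on the number of $i$ with $m_i<c$. Let $H=\{i\mid m_i\ge c\}$.
If $\alpha\notin R_H$, then $b=M_\alpha$ is one of the $m_i<c$. The induction
hypothesis applies to $b$, and \eqref{e:frozen} gives
$Z_\alpha(\mu_c)=M_\alpha$. In the initial case $H=I$ there are no such $\alpha$.

Now split our word to write $\mu_c=\nu\nu'$ with $\nu\in U^{w_H}(\Rmin)$. Then
\[
\LL(\nu)=\Lambda_M(c)-\sum_{\alpha\in R_+\setminus R_H}M_\alpha\alpha^\vee
=2c\rho_H^\vee=\LL(E_H(c)).
\]
By Lemma~\ref{l:mono}(3) we have $E_H(c)\mu_c=\mu_c$. Since $E_H(c)\nu$ lies in
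$U^{w_H}(\Rmin)$, comparing coordinates gives $E_H(c)\nu=\nu$. So right
multiplication by $\nu$ does not change the weight of $E_H(c)$. By
Lemma~\ref{l:mono}(1), $\nu=E_H(c)\nu=E_H(c)$. This proves Claim 1.

\smallskip
The family $(\min(c,M_\alpha))_\alpha$ is itself a min-ideal filling. By
Lemma~\ref{l:invariant}, Claim 1 therefore holds in every chart. It remains to
let $c\to\infty$. Suppose that $\mu\in U^w(\Rmin)$ and put $\sigma=w_0w^{-1}$.
Choose reduced words $\jj$ for $\sigma$ and $\jj'$ for $w$, so that $\jj\jj'$ is
a reduced word for $w_0$.

\smallskip\noindent\emph{Claim 2.} $\mu_b=E_\sigma(b)\mu$ for all sufficiently
large $b$.

Choose $u\in U^w(\KK_{>0})$ with $[u]=\mu$. Let $g$ be either
$x_\jj(1,\dots,1)$ or $x_{\jj\jj'}(1,\dots,1)$, so that $[t^b\cdot g]$ is
$E_\sigma(b)$ or $E(b)$. Fix $i$ and put
$\gamma=ww_0\omega_i=\sigma^{-1}\omega_i$. By Lemma~\ref{l:bruhat},
$uv_{w_0\omega_i}$ is $\kappa v_\gamma$ plus vectors of lower weight, with
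$\kappa\ne0$. Hence
\[
\Delta_i\bigl((s\cdot g)\,u\bigr)
=\kappa\,\Delta_{\omega_i,\gamma}(g)\,s^{\ip{\omega_i-\gamma,\rho^\vee}}
+\text{higher powers of }s .
\]
The number $\Delta_{\omega_i,\gamma}(g)$ equals $1$ for the first choice of $g$,
by Lemma~\ref{l:bruhat}. By (P3) it is then a positive integer for the second.
Put $s=t^b$ with $b$ large. By \eqref{e:weight} we obtain
$\LL(\mu_b)=\LL(E_\sigma(b)\mu)$. Since $\mu_b=E(b)\,E_\sigma(b)\mu$, Claim 2
follows from Lemma~\ref{l:mono}(1).

\smallskip
For large $b$, Claim 2 says that the coordinates of $\mu_b$ in the chart
$\jj\jj'$ are $\ell(\sigma)$ copies of $b$ followed by the coordinates of $\mu$.
By Claim 1 they are also $\min(b,M_{\beta_k})$. So $M_{\beta_k}=\infty$ for
$k\le\ell(\sigma)$, and the remaining $M_{\beta_k}$ are the coordinates of
$\mu$. Thus $\mu=\xi(M)$.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorems~\ref{t:trop} and \ref{t:param}]
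Over any valued semifield, an element $u\in X(\RR_{\ge0})$ commutes with
$\exp(se)$ for all $s\in\RR_{>0}$. By \eqref{e:E}, $[u]$ commutes with every
$E(b)$. In particular $(1)\Rightarrow(2)$. Propositions~\ref{p:troptoda} and
\ref{p:rigid}, with Lemma~\ref{l:invariant}, give $(2)\Rightarrow(3)$.

Let $u\in X(\KK_{\ge0})$ and $[u]=\xi(M)$. By Lemma~\ref{l:invariant}, $M$ is the
filling provided by Proposition~\ref{p:troptoda}, so that
$\Val\Delta_i(\exp(t^be)u)=\ip{\omega_i,\Lambda_M(b)}$. Letting $b\to\infty$
gives $\Val\Delta_i(u)=L_i(M)$.

Given $(L_i)_i\in\Rinf^I$, Theorem~\ref{t:K} provides $u\in X(\KK_{\ge0})$ with
$\Delta_i(u)=t^{L_i}$. Then $[u]=\xi(M')$ for a filling $M'$ with
$L_i(M')=L_i$. So $L$ is surjective, and Theorem~\ref{t:param} follows from
Proposition~\ref{p:inverse}. If we start from $L_i=L_i(M)$ for some $M\in\IMbar$,
then $M'=M$ by injectivity. This proves $(3)\Rightarrow(1)$. Finally, $\xi(M)$
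lies in the top cell exactly when all entries of $M$ are finite. Hence
$X(\Rmin)=\IM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:estimate}]
There are finitely many reduced words and roots, so we fix one of each. By
\eqref{e:inverse}, $\exp(-M_\alpha)$ equals
\[
\zeta_\alpha(u)=\max_{i\in\supp\alpha}\ \min_{H\ni i}\ \prod_{j\in I}
\Delta_j(u)^{\ip{\omega_i^H,\alpha_j^\vee}/\ip{\omega_i^H,2\rho^\vee}}.
\]
The exponents are rational, so $\zeta_\alpha$ is a semialgebraic function and is
also defined on $X(\FF_{>0})$. There Theorems~\ref{t:trop} and \ref{t:param}
give $\Val\zeta_\alpha=\Val z_\alpha$, whence $t<z_\alpha/\zeta_\alpha<t^{-1}$.
So the sentence ``there is a $c>0$ such that $c^{-1}<z_\alpha/\zeta_\alpha<c$ at
all totally positive points of $X$'' holds over $\FF$. By transfer it holds over
$\R$.
\end{proof}

\begin{remark}\label{r:Q}
Not every filling lifts over every valued semifield, even in type $A$. Let
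$\RR\subset\KK$ be the field of series with rational coefficients, with
$\RR_{>0}=\RR\cap\KK_{>0}$. Take $G=SL_5$ and $(m_1,\dots,m_4)=(1,1,0,1)$, so
that $L(M)=(2,2,0,1)$. A lift of $M$ would have entries of nonnegative valuation.
Their constant terms would form a rational Toeplitz matrix with first row
$(1,c_1,\dots,c_4)$ and $\Delta_1=\Delta_2=\Delta_4=0\ne\Delta_3$. This means
$c_3=c_4=0$, $c_2\ne0$ and $c_1^4-3c_1^2c_2+c_2^2=0$. Then
$c_1^2/c_2=(3\pm\sqrt5)/2$, which is impossible.
\end{remark}

\end{document}
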